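\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbf H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Transversal and robust $\ell$-Hamiltonicity at the exact co-degree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le \ell<k$ with $(k-\ell)\nmid k$, and let $n\in(k-\ell)\mathbb N$ be large. We prove that any $n/(k-\ell)$ $k$-uniform hypergraphs on a common set of $n$ vertices, each of minimum co-degree at least $\frac{n}{\lceil k/(k-\ell)\rceil(k-\ell)}$, have a Hamilton $\ell$-cycle that takes one edge from each of them. The co-degree bound is best possible. Under the same bound, a Hamilton $\ell$-cycle also survives random sparsification down to the order of the threshold for the complete hypergraph. These are exact hypergraph analogues of the theorems of Joos and Kim and of Krivelevich, Lee and Sudakov.
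\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem~\cite{Dirac} guarantees a Hamilton cycle in every graph with $n\ge3$ vertices and minimum degree at least $n/2$. The same degree condition is now known to give much more. Joos and Kim~\cite{JK} showed that any $n$ such graphs on one vertex set have a \emph{transversal} Hamilton cycle, which uses one edge from each graph. Krivelevich, Lee and Sudakov~\cite{KLS} showed that Dirac's theorem is \emph{robust}: with high probability a Hamilton cycle remains when each edge is kept with probability $C\log n/n$. Anastos and Chakraborti~\cite{AC} combined the two statements. This paper concerns their analogues for hypergraphs.

Let $H$ be a $k$-uniform hypergraph (a \emph{$k$-graph}). For a $(k-1)$-set $T$, let $N_H(T)$ be the set of vertices $v$ with $T\cup\{v\}\in E(H)$. The \emph{minimum co-degree} $\delta_{k-1}(H)$ is the least size of such a set. For $1\le\ell<k$ we write throughout
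\[
r:=k-\ell,\qquad s:=\lceil k/r\rceil,\qquad a:=sr .
\]
For $n=rm$, the \emph{$\ell$-cycle} $C_n$ has vertex set $\mathbb Z_n$ and the $m$ edges $f_i=\{ir+1,\dots,ir+k\}$, $i\in\mathbb Z_m$. An \emph{$\ell$-path} with $m$ edges is defined in the same way on a sequence of $\ell+rm$ vertices. Its \emph{ends} are the ordered $\ell$-tuples formed by its first and its last $\ell$ vertices. A \emph{Hamilton} $\ell$-cycle or $\ell$-path is one that covers all vertices.

When $r\mid k$, the co-degree threshold for Hamilton $\ell$-cycles is $(1/2+o(1))n$; see~\cite{RRS,KMO}. When $r\nmid k$, K\"uhn, Mycroft and Osthus~\cite{KMO} proved that it is $(1/a+o(1))n$. Czygrinow and Molla~\cite{CM} removed the error term for $(k,\ell)=(3,1)$. Han and Zhao~\cite{HZ} did so for all $\ell<k/2$, and they conjectured that $\delta_{k-1}(H)\ge n/a$ suffices whenever $r\nmid k$. Gan, Han and Xu~\cite{GHX} proved this for $\ell<3k/4$, and up to an additive constant for all $\ell$. The remaining range is treated by Lu and Yuan~\cite{LY}.

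Less is known about the two stronger statements. Transversal Hamilton $\ell$-cycles were found by Cheng, Han, Wang, Wang and Yang~\cite{CHWWY} for $\ell=k-1$, and by Gupta, Hamann, M\"uyesser, Parczyk and Sgueglia~\cite{GHMPS} in further ranges that include $\ell<k/2$. Robustness was established by Kelly, M\"uyesser and Pokrovskiy~\cite{KMP} and by Joos, Lang and Sanhueza-Matamala~\cite{JLS}. All these theorems ask for a co-degree that exceeds the threshold by a linear term. For perfect matchings, robustness at the exact co-degree threshold is due to Kang, Kelly, K\"uhn, Osthus and Pfenninger~\cite{KKKOP}. For Hamilton $\ell$-cycles, to the best of our knowledge, neither part of the following problem had been solved for any $k\ge3$.

\begin{problem}\label{prob}
Determine the exact minimum co-degree that forces a transversal Hamilton $\ell$-cycle. Decide whether the exact co-degree condition for Hamilton $\ell$-cycles is robust.
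\end{problem}

\subsection{Results}
We solve Problem~\ref{prob} whenever $r\nmid k$. From now on $k\ge3$ and $\ell$ are fixed with $r\nmid k$, so that $r,s\ge2$ and $(s-1)r<k<a$.

A \emph{system} is a sequence $\bH=(H_1,\dots,H_m)$ of $k$-graphs on a common vertex set $V$. The indices $c\in[m]$ are its \emph{colours}, and a \emph{coloured edge} is a pair $(e,c)$ with $e\in E(H_c)$. We put $\delta(\bH):=\min_c\delta_{k-1}(H_c)$ and $N_c:=N_{H_c}$. A $k$-graph on $V$ is \emph{transversal} if its edges can be listed as $e_1,\dots,e_m$ with $e_c\in E(H_c)$.

\begin{theorem}[Transversal result]\label{thm:trans}
Let $n=rm$ be sufficiently large. Every system $\bH$ with $n$ vertices, $m$ colours and $\delta(\bH)\ge n/a$ has a transversal Hamilton $\ell$-cycle.
\end{theorem}

\begin{theorem}[Robust result]\label{thm:robust}
There is a constant $C=C(k,\ell)$ with the following property. Let $n=rm\to\infty$. Suppose that $p\ge C\log n/n^{k-1}$ if $\ell=1$, and that $pn^{k-\ell}\to\infty$ if $\ell\ge2$.
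\begin{enumerate}
\item[(i)] Let $H$ be an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge n/a$, and keep each edge independently with probability $p$. With probability $1-o(1)$ the kept edges contain a Hamilton $\ell$-cycle.
\item[(ii)] Let $\bH$ be as in Theorem~\ref{thm:trans}, and keep each coloured edge independently with probability $p/m$. With probability $1-o(1)$ the resulting system has a transversal Hamilton $\ell$-cycle.
\end{enumerate}
\end{theorem}

The co-degree bound cannot be lowered by one. Let every $H_c$ consist of the $k$-sets that meet a fixed set $A$ of size $\lceil n/a\rceil-1$. Each vertex of $C_n$ lies in at most $s$ edges, so a Hamilton $\ell$-cycle would require $|A|\ge m/s=n/a$. The order of $p$ is also optimal, even for complete $k$-graphs. This follows by considering isolated vertices when $\ell=1$, and by the first moment when $\ell\ge2$.

Both theorems come from one statement. Call the vertices and edges of $C_n$ \emph{positions}, and call the vertices and colours of $\bH$ \emph{elements}. An \emph{embedding} is a bijection $\sigma$ from positions to elements that maps $\mathbb Z_n$ to $V$ and $E(C_n)$ to $[m]$, and satisfies $\{\sigma(x):x\in f\}\in E(H_{\sigma(f)})$ for every edge $f$ of $C_n$. Adapting a notion from~\cite{PSSS}, we say that a random embedding is \emph{$K$-spread} if
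\[
\PP[\sigma(x_1)=y_1,\dots,\sigma(x_t)=y_t]\le (K/n)^t
\]
for all $t$, all distinct positions $x_1,\dots,x_t$ and all elements $y_1,\dots,y_t$.

\begin{theorem}\label{thm:main}
There is $K=K(k,\ell)$ such that every system as in Theorem~\ref{thm:trans} has a $K$-spread random embedding.
\end{theorem}

Theorem~\ref{thm:trans} is immediate from this, and Theorem~\ref{thm:robust} is deduced in Section~\ref{sec:robust}. We prove Theorem~\ref{thm:main} by the stability method.

\begin{definition}
In a system with $n$ vertices and $m$ colours, the \emph{density} of $Z\subseteq V$ is $\frac1{mn^k}\sum_c e(H_c[Z])$. The system is \emph{$\Delta$-extremal} if some set of $\lfloor(1-1/a)n\rfloor$ vertices has density at most $\Delta$.
\end{definition}

Note that adding $xn$ vertices to a set raises its density by at most $x$.

\begin{theorem}[Non-extremal case]\label{thm:nonext}
For every $\Delta>0$ there is $K$ such that the following holds for large $n=rm$. If $\bH$ has $n$ vertices and $m$ colours, satisfies $\delta(\bH)\ge n/a$ and is not $\Delta$-extremal, then it has a $K$-spread random embedding.
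\end{theorem}

\begin{theorem}[Extremal case]\label{thm:ext}
There are $\Delta>0$ and $K$ such that the following holds for large $n=rm$. If $\bH$ has $n$ vertices and $m$ colours, satisfies $\delta(\bH)\ge n/a$ and is $\Delta$-extremal, then it has a $K$-spread random embedding.
\end{theorem}

\subsection{Highlights of proof ideas}
Our starting point is the treatment of the extremal case by Gan, Han and Xu~\cite{GHX}. They put the atypical vertices on short paths with well-behaved ends. They then embed the rest of the cycle in one step, by the local lemma for random injections of Lu and Sz\'ekely~\cite{LS}. That step has two further features which we exploit. It can place colours together with vertices. Moreover, conditioning on its success changes the probability of $t$ prescribed values by a factor that is only exponential in $t$. The second feature goes back to Haeupler, Saha and Srinivasan~\cite{HSS}, and Jain and Pham~\cite{JP} used it to construct spread distributions.

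In the extremal case, some edges of the cycle may have to lie inside the sparse set. To obtain a spread embedding we need many choices for them. Claim~\ref{clm:safe} shows that a constant proportion of all coloured edges in the sparse set can be used, each as a path of length one.

We use the local lemma in the non-extremal case as well. It cuts the system into blocks of bounded size, all of which inherit the hypotheses, and so it replaces the random clustering arguments of~\cite{KMP,JLS}. Inside a block we combine the vertex absorbers of~\cite{KMO} with the colour absorbers of Montgomery, M\"uyesser and Pehova~\cite{MMP}, much as in~\cite{GHMPS}.

Section~\ref{sec:nonext} collects our tools and settles the non-extremal case, and Section~\ref{sec:ext} settles the extremal case. We write $x\ll y$ to mean that $x$ is small enough in terms of $y$. Constants implicit in $O(\cdot)$ depend only on $k$.

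\section{Auxiliary lemmas and proof of Theorem~\ref{thm:nonext}}\label{sec:nonext}

\subsection{Auxiliary lemmas}
Let $X$ and $Y$ be disjoint sets, partitioned into classes $X_i$ and $Y_i$ with $|X_i|=|Y_i|\ge n_0$. Let $\sigma$ be chosen uniformly from the bijections that map each $X_i$ to $Y_i$. A \emph{pattern} of size $t\ge1$ is a class-preserving injection from a $t$-subset of $X$ to $Y$. It \emph{touches} the points of its domain and of its image. We identify a pattern with the event that $\sigma$ extends it. Since $N!/(N-t)!\ge(N/e)^t$, this event has probability at most $(e/n_0)^t$.

The next lemma combines~\cite{LS} and~\cite{HSS}. We prove it because we need several classes.

\begin{lemma}\label{lem:lll}
Let $\cF$ be a family of patterns of size at most $h$. Suppose that for every $z\in X\cup Y$, the probabilities of the members of $\cF$ that touch $z$ sum to at most $1/(8h)$. Then with positive probability no member of $\cF$ occurs. Conditioned on this event, every pattern of size $t$ has probability at most $(2e/n_0)^t$.
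\end{lemma}

\begin{proof}
For $\cS\subseteq\cF$, let $G_\cS$ be the event that no member of $\cS$ occurs. We first show that if a pattern $E$ touches no point touched by a member of $\cS$, then
\begin{equation}\label{eq:neg}
\PP[E\cap G_\cS]\le\PP[E]\,\PP[G_\cS].
\end{equation}
Let $E'$ be any pattern with the same domain as $E$. Take a class-preserving permutation $\pi$ of $Y$ with $\pi\circ E=E'$ that fixes every point outside the images of $E$ and $E'$. The map $\sigma\mapsto\pi\circ\sigma$ is a bijection from the event $E$ to the event $E'$. Suppose that $\sigma$ extends $E$ and that $\pi\circ\sigma$ extends some $F\in\cS$. The image of $F$ avoids that of $E$ by assumption, and it avoids that of $E'$ because $\pi\circ\sigma$ is injective. So $\pi$ fixes it pointwise, and $\sigma$ extends $F$. Hence $\PP[E\cap G_\cS]\le\PP[E'\cap G_\cS]$. Averaging over $E'$ gives~\eqref{eq:neg}.

We now prove by induction on $|\cS|$ that $\PP[G_\cS]>0$, and that $\PP[E\mid G_\cS]\le2^{t/h}\PP[E]$ for every pattern $E$ of size $t$. By induction, $\PP[F\mid G_{\cS'}]\le2\PP[F]\le1/4$ for all $F\in\cF$ and $\cS'\subsetneq\cS$. In particular $\PP[G_\cS]>0$. Let $\cS_1$ consist of the members of $\cS$ that touch a point touched by $E$, and let $\cS_2=\cS\setminus\cS_1$. Then $\sum_{F\in\cS_1}\PP[F]\le t/(4h)$. Using $1-x\ge4^{-x}$ for $0\le x\le1/2$, we get
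\[
\PP[G_{\cS_1}\mid G_{\cS_2}]\ge\prod_{F\in\cS_1}(1-2\PP[F])\ge2^{-t/h}.
\]
Together with~\eqref{eq:neg}, this gives $\PP[E\mid G_\cS]\le\PP[E\mid G_{\cS_2}]/\PP[G_{\cS_1}\mid G_{\cS_2}]\le2^{t/h}\PP[E]$.
\end{proof}

We use Erd\H os's theorem on partite hypergraphs in its counting form.

\begin{lemma}[\cite{Erdos,ES}]\label{lem:erdos}
Let $F$ be a $j$-partite $j$-graph with parts $F_1,\dots,F_j$, and let $1/N\ll\kappa\ll\beta,1/|V(F)|$. Let $X_1,\dots,X_j$ be sets of size at most $N$, not necessarily disjoint, and let $\mathcal T\subseteq X_1\times\dots\times X_j$ have at least $\beta N^j$ members. Then at least $\kappa N^{|V(F)|}$ injections send each $F_i$ into $X_i$ and each edge of $F$ to a member of $\mathcal T$.
\end{lemma}

Disjoint vertex sets $U_1,\dots,U_j$ in a $j$-graph form an \emph{$\eta$-regular} tuple if, for all $U_i'\subseteq U_i$ with $|U_i'|\ge\eta|U_i|$, the edge densities of $(U_1',\dots,U_j')$ and $(U_1,\dots,U_j)$ differ by at most $\eta$.

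\begin{lemma}[Weak regularity lemma, \cite{Chung}]\label{lem:reg}
Let $1/N\ll1/t_0\ll\eta,1/j$. Consider a $j$-graph on $N$ vertices, with its vertex set split into two parts. All but at most $\eta N$ vertices can be partitioned into $t$ clusters of equal size, where $1/\eta\le t\le t_0$, so that each cluster lies in one part and all but at most $\eta\binom tj$ of the $j$-tuples of clusters are $\eta$-regular.
\end{lemma}

The following are the diameter lemma and the absorbing path lemma of~\cite[Sections 5 and 6]{KMO}. Both rely on $r\nmid k$.

\begin{lemma}[\cite{KMO}]\label{lem:kmo}
Let $1/n\ll\alpha\ll\zeta\ll\mu,1/k$, and let $G$ be an $n$-vertex $k$-graph with $\delta_{k-1}(G)\ge\mu n$.
\begin{enumerate}
\item[(i)] Any two disjoint ordered $\ell$-tuples are the ends of an $\ell$-path in $G$ with at most $8k^5$ vertices.
\item[(ii)] There are an $\ell$-path $P$ in $G$ with at most $\mu n$ vertices and a family of \emph{bad} $r$-sets with the following properties. Every vertex outside $P$ lies in at most $\zeta n^{r-1}$ bad sets. If $U\subseteq V(G)\setminus V(P)$ is a union of at most $\alpha n$ disjoint $r$-sets that are not bad, then $G$ has an $\ell$-path with vertex set $V(P)\cup U$ and the same ends as $P$.
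\end{enumerate}
\end{lemma}

We also need the colour absorption lemma of~\cite{MMP}.

\begin{lemma}[\cite{MMP}]\label{lem:mmp}
Let $1/m\ll\tau\ll\beta\ll\delta$ and $t=\lfloor\tau m\rfloor$. Consider a bipartite graph with parts $Q$ and $[m]$, where $|Q|=\lfloor\beta m\rfloor$ and every vertex of $Q$ has degree at least $\delta m$. There are disjoint sets $\cC_0,\cC_1\subseteq[m]$, with $|\cC_0|=|Q|-t$ and $|\cC_1|\ge2t$, such that $Q$ has a perfect matching to $\cC_0\cup U$ for every $t$-set $U\subseteq\cC_1$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:nonext}}
We first cover almost all vertices and colours by paths. We then find a transversal Hamilton path with prescribed ends, and finally apply this result inside random blocks.

\begin{lemma}[Path-cover lemma]\label{lem:cover}
Let $1/n\ll\eps\ll\gamma\ll\Delta\ll1/k$. Let $\bH$ have $n$ vertices and $m=\lfloor n/r\rfloor$ colours. Suppose that $\delta(\bH)\ge(1/a-\gamma)n$ and that $\bH$ is not $\Delta$-extremal. Then there are at most $\eps n$ vertex-disjoint $\ell$-paths made of coloured edges, with no colour repeated, that miss at most $\eps n$ vertices and at most $\eps n$ colours.
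\end{lemma}

\begin{proof}
Choose $1/n\ll\eta\ll\xi\ll\theta,1/\lambda\ll\eps$ with $\lambda\in\mathbb N$, and let $b=(a-1)/(k-1)\ge1$. Consider the $\ell$-path $x_1\dots x_{\ell+\lambda a}$, which has $\lambda s$ edges. As in~\cite{KMO}, put $x_k,x_{k+a},\dots,x_{k+(\lambda-1)a}$ in one class, and deal the other vertices cyclically into $k-1$ further classes. Every edge meets each class once. The first class has size $\lambda$, and the others have size at most $b\lambda+2$.

Regard the coloured edges as a $(k+1)$-graph on $V\cup[m]$, and apply Lemma~\ref{lem:reg} with the parts $V$ and $[m]$. Let $N$ be the size of a cluster. A \emph{tile} is an $\eta$-regular $(k+1)$-tuple of clusters with edge density at least $2\eta$, in which one of the $k$ vertex clusters is marked. A tile of mass $x\ge0$ puts load $x$ on its marked cluster, load $bx$ on each other vertex cluster, and load $sx$ on its colour cluster. Let $\nu$ be the largest total mass of tiles for which every cluster has load at most $N$.

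Suppose that $\nu\ge(1-\eps/2)n/a$. For each tile of mass $x$, we greedily take $\lfloor(1-\eps/4)x/\lambda\rfloor$ coloured copies of the above path, with the first class in the marked cluster and with no element used twice. In total this uses at most $(1-\eps/4)(1+2/\lambda)N\le(1-\eta)N$ elements of each cluster. So regularity and Lemma~\ref{lem:erdos} always provide the next copy. We obtain at most $n/\lambda$ paths, which use at least $(1-\eps)n$ vertices and at least $(1-\eps)m$ colours, as required.

Suppose instead that $\nu<(1-\eps/2)n/a$. Take an optimal solution of the dual linear program; its values lie in $[0,1]$. Give each element the value of its cluster, and give value $1$ to the elements in no cluster. This defines $w:V\cup[m]\to[0,1]$ with
\begin{equation}\label{eq:total}
\sum_{v\in V}w(v)+\sum_{c\in[m]}w(c)\le(1-\eps/3)\frac na,
\end{equation}
such that all but at most $\xi n^{k+1}$ coloured edges $(e,c)$ satisfy
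\begin{equation}\label{eq:dual}
w(x)+b\sum_{v\in e\setminus\{x\}}w(v)+s\,w(c)\ge1\qquad\text{for every }x\in e.
\end{equation}
Call a colour \emph{normal} if at most $\sqrt\xi n^k$ of its edges violate~\eqref{eq:dual}. At most $\sqrt\xi n$ colours are not normal.

List the vertices as $v_1,\dots,v_n$ by increasing weight. Let $j=\lceil(1-1/a+2\gamma)n\rceil$, and define $w_0,h\in[0,1]$ by $w_0=w(v_{\lceil\theta n\rceil})$ and $w_0+h=w(v_j)$. In every colour, each $(k-1)$-subset of the first $\lceil\theta n\rceil$ vertices has at least $\gamma n$ neighbours among the first $j$ vertices. This yields more than $\sqrt\xi n^k$ edges. So~\eqref{eq:dual} gives $s\,w(c)\ge1-aw_0-h$ for every normal colour $c$. Therefore
\begin{equation}\label{eq:two}
\sum_vw(v)\ge\Big(w_0+\frac ha-3\gamma h-\theta\Big)n,\qquad
\sum_cw(c)\ge\Big(\frac1a-w_0-\frac ha-O(\sqrt\xi)\Big)n .
\end{equation}

Let $U=\{v\in V:w(v)\le w_0+h/(2a)\}$. If $|U|\le(1-1/a-\Delta/2)n$, then at least $\Delta n/2$ of the first $j$ vertices lie outside $U$. In this case the first bound in~\eqref{eq:two} improves by $\Delta hn/(4a)$.

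Otherwise $U$ has density at least $\Delta/2$, since $\bH$ is not $\Delta$-extremal. Then at least $\Delta m/4$ colours have at least $\Delta n^k/4$ edges in $U$. Each normal one among them satisfies $s\,w(c)\ge1-aw_0-h/2$. In this case the second bound in~\eqref{eq:two} improves by $\Delta hn/(8a)$.

As $\gamma\ll\Delta$, in both cases the total weight is at least $(1/a-\theta-O(\sqrt\xi))n$. This contradicts~\eqref{eq:total}.
\end{proof}

\begin{lemma}\label{lem:path}
Let $1/n\ll\gamma\ll\Delta\ll1/k$. Let $\bH$ have $m$ colours and $n=\ell+rm$ vertices. Suppose that $\delta(\bH)\ge(1/a-\gamma)n$ and that $\bH$ is not $\Delta$-extremal. Then any two disjoint ordered $\ell$-tuples $\mathbf x,\mathbf y$ are the ends of a transversal Hamilton $\ell$-path.
\end{lemma}

\begin{proof}
Choose $1/n\ll\eps\ll\omega\ll\alpha\ll\zeta\ll\mu\ll\tau\ll\beta\ll\gamma$, and let $t=\lfloor\tau m\rfloor$. For a non-empty set $\cC$ of colours, let $G_\cC$ consist of the $k$-sets that are edges of $H_c$ for at least $|\cC|/(4a)$ colours $c\in\cC$. Since $\delta(\bH)\ge n/(2a)$, averaging gives $\delta_{k-1}(G_\cC)\ge n/(4a)$.

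\emph{Absorbers.} Greedily find an $\ell$-path $Q$ in $G_{[m]}$ that has $\lfloor\beta m\rfloor$ edges and avoids $\mathbf x$ and $\mathbf y$. Apply Lemma~\ref{lem:mmp} to the incidences between the edges of $Q$ and the colours, obtaining $\cC_0$ and $\cC_1$. Fix a $t$-set $\cC\subseteq\cC_1$, and let $G=G_\cC$. Apply Lemma~\ref{lem:kmo}(ii) to $G$ with the vertices of $Q$, $\mathbf x$ and $\mathbf y$ deleted. This gives a path $P$ and a family of bad $r$-sets.

Next choose a random set $W$ of $\lceil\omega n\rceil$ vertices outside $P$, $Q$, $\mathbf x$ and $\mathbf y$. By standard concentration bounds we can fix $W$ with two properties. Every $(k-1)$-subset of $V$ has at least $|W|/(6a)$ neighbours in $W$, both in $G$ and in each $H_c$. Every vertex of $W$ lies in at most $3\zeta|W|^{r-1}$ bad subsets of $W$.

\emph{Covering.} Let $V'$ be the set of vertices outside $P,Q,W,\mathbf x$ and $\mathbf y$. We have $r(m-|\cC_0|-|\cC|)=n-|V(Q)|$, and this exceeds $|V'|$ by at most $2\mu n$. Since $|\cC_1\setminus\cC|\ge t$, there is a set $\cD$ of $\lfloor|V'|/r\rfloor$ colours that avoids $\cC_0\cup\cC$ and contains every colour outside $\cC_0\cup\cC_1$. The system induced on $V'$ and $\cD$ has minimum co-degree at least $(1/a-2\gamma)|V'|$ and is not $(\Delta/2)$-extremal. We apply Lemma~\ref{lem:cover} to it.

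For each colour $c\in\cD$ that is missed, take an edge of $H_c$ inside $W$ and give it colour $c$. For each vertex of $V'$ that is missed, take an edge of $G$ consisting of this vertex and $k-1$ vertices of $W$. We choose all these edges disjoint. Together with $P$, $Q$ and the paths from Lemma~\ref{lem:cover}, we now have at most $4\eps n$ disjoint paths.

Join them into one $\ell$-path with ends $\mathbf x$ and $\mathbf y$. Each connection comes from Lemma~\ref{lem:kmo}(i), applied to the subgraph of $G$ induced by the two relevant ends and the unused part of $W$. Only $O(\eps n)$ vertices of $W$ are ever used, so all these choices are possible.

\emph{Absorbing.} The set $W'$ of uncovered vertices lies in $W$. Its size is at least $|W|/2$ and is divisible by $r$. Map a perfect matching of $r$-sets bijectively onto $W'$ at random, and forbid the patterns that send a member of the matching onto a bad set. At each point their probabilities sum to $O(\zeta)$. So Lemma~\ref{lem:lll} partitions $W'$ into $r$-sets that are not bad. Absorbing them into $P$ gives a Hamilton $\ell$-path with ends $\mathbf x$ and $\mathbf y$.

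Outside $Q$, at most $2\mu n<t/(4a)$ edges of this path are still uncoloured, and they all belong to $G$. Give them distinct colours from $\cC$ greedily. The path has $m$ edges, so the unused colours are those of $\cC_0$ together with exactly $t$ others. These $t$ colours lie in $\cC_1$, because all of $\cD$ has been used. By Lemma~\ref{lem:mmp}, the unused colours can be assigned bijectively to the edges of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonext}]
Choose $1/n\ll1/M\ll\gamma\ll\Delta'\ll\Delta,1/k$. Cut $C_n$ into \emph{blocks}, each of which is an $\ell$-path with between $M$ and $2M$ edges, so that consecutive blocks share an end. A block has at most $h:=3kM$ positions, and each position lies in at most two blocks.

Let $\sigma$ be a uniformly random bijection that maps $\mathbb Z_n$ to $V$ and $E(C_n)$ to $[m]$. Consider a block with $m'$ edges and $n'=\ell+rm'$ vertices. Its image induces a system $\bH'$ with $n'$ vertices and $m'$ colours. We say that the block \emph{fails} if $\delta(\bH')<(1/a-\gamma)n'$ or $\bH'$ is $\Delta'$-extremal.

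\begin{claim}\label{clm:inherit}
Conditioned on the value of $\sigma$ at any one of its positions, a block fails with probability at most $M^{-2}$.
\end{claim}

\begin{proof}
Since $n$ is much larger than $M$, we may treat the other values as independent, at a cost of $o(1)$ in probability. Fix $k-1$ vertex positions and one edge position of the block. Condition on their images $T$ and $c$, and let $Z=V\setminus N_c(T)$ and $Z'=Z\cap V(\bH')$. Changing one further value alters $|Z'|/n'$, and also the density of $Z'$ in $\bH'$, by $O(1/M)$. By McDiarmid's inequality~\cite{McD}, with probability $1-e^{-\Omega(\gamma^2M)}$ these two quantities are within $\gamma$ of $|Z|/n$ and of the density of $Z$ in $\bH$, respectively. There are at most $h^k$ choices of positions. So with probability at least $1-M^{-2}$ this holds for all $T$ and $c$ in $\bH'$.

Assume that it does. Then $\delta(\bH')\ge(1/a-\gamma)n'$. Suppose that a set $B'$ shows $\bH'$ to be $\Delta'$-extremal. By averaging, some $(k-1)$-set $T\subseteq B'$ has at most $\sqrt{\Delta'}n'$ neighbours in $B'$ in some colour $c$ of $\bH'$. For this pair, $|B'\setminus Z'|\le\sqrt{\Delta'}n'$ and $|Z'|\le(1-1/a+\gamma)n'$. Hence $|Z'\setminus B'|\le2\sqrt{\Delta'}n'$, and $Z'$ has density at most $3\sqrt{\Delta'}$ in $\bH'$. It follows that $Z$ has density at most $4\sqrt{\Delta'}$ in $\bH$ and has at least $(1-1/a-2\sqrt{\Delta'})n$ vertices. Padding $Z$ shows that $\bH$ is $\Delta$-extremal, a contradiction.
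\end{proof}

Let $\cF$ consist of the patterns that are defined on all positions of one block and make it fail. By Claim~\ref{clm:inherit}, those touching a given position have total probability at most $2M^{-2}$. Those touching a given element $y$ have total probability at most $2\sum_x\PP[\sigma(x)=y]M^{-2}=2M^{-2}$. Since $2M^{-2}\le1/(8h)$, Lemma~\ref{lem:lll} applies with $n_0=m$. We condition on the event that no block fails.

By Lemma~\ref{lem:path}, we can now rearrange the images within each block, keeping both ends fixed, so that they form a transversal Hamilton $\ell$-path of $\bH'$. The result is an embedding $\sigma'$. Assign to each position $x$ one block containing it. If $\sigma'(x)=y$, then $\sigma(x')=y$ for one of the at most $h$ positions $x'$ of that block. So any $t$ prescribed values of $\sigma'$ occur with probability at most $h^t(2e/m)^t$, and $\sigma'$ is $2ehr$-spread.
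\end{proof}

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

Fix constants
\[
1/n\ll\Delta\ll\eps_0\ll\kappa\ll\eps_1\ll\eps_2\ll\dots\ll\eps_\ell\ll1/k .
\]
Let $B_0$ be a set of $\lfloor(1-1/a)n\rfloor$ vertices with density at most $\Delta$, and let $A_0=V\setminus B_0$. In this section $T$ always denotes a $(k-1)$-set of vertices.

\subsection{Preparation}
For a vertex $v$, let $g(v)$ be the number of pairs $(T,c)$ with $T\subseteq B_0$ and $v\in N_c(T)$. We classify vertices and colours by setting
\begin{align*}
A&:=\Big\{v\in A_0: g(v)\ge m\tbinom{|B_0|}{k-1}-\sqrt\Delta\,n^k\Big\},&
A^*&:=\{v\in V:g(v)>\eps_1n^k/2\},\\
D&:=\{c\in[m]:e(H_c[B_0])\le\eps_1n^k/2\},& B&:=V\setminus A^*.
\end{align*}
Clearly $A\subseteq A^*$. For $T\subseteq B_0$, the co-degree condition gives $|A_0\setminus N_c(T)|\le1+|N_c(T)\cap B_0|$. The sum of the right-hand side over all $T$ and $c$ is at most $2k\Delta n^{k+1}$, so $|A_0\setminus A|\le2k\sqrt\Delta\,n$. The density of $B_0$ also gives $|A^*\cap B_0|\le2k\Delta n/\eps_1$ and $m-|D|\le2\Delta n/\eps_1$. Consequently,
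\begin{equation}\label{eq:sizes}
|A^*\setminus A|,\quad|B\triangle B_0|,\quad\big||A^*|-n/a\big|,\quad m-|D|\quad\text{are all at most }\eps_0^2n .
\end{equation}

Let $\cE$ be the set of coloured edges $(e,c)$ with $e\subseteq B$ and $c\in D$. The definitions and~\eqref{eq:sizes} give the following.
\begin{enumerate}
\item[(P1)] $|\cE|\le\eps_0n^{k+1}$, and each element of $B\cup D$ lies in at most $\eps_1n^k$ members of $\cE$.
\item[(P2)] Each colour $c\notin D$ has at least $\eps_1n^k/4$ edges inside $B$.
\item[(P3)] Each $v\in A^*$ lies in $N_c(T)$ for at least $\eps_1n^k/4$ pairs $(T,c)$ with $T\subseteq B$ and $c\in D$. Each $v\in A$ lies in $N_c(T)$ for all but at most $\eps_0n^k$ of these pairs.
\end{enumerate}

Put $q:=\max\{0,\lceil n/a\rceil-|A^*|\}$. Every $T\subseteq B$ has at least $q$ neighbours in $B$ in every colour, so
\begin{equation}\label{eq:q}
|\cE|\ge\frac qk\,|D|\binom{|B|}{k-1}.
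\end{equation}
This is the only step that needs the exact value of the co-degree.

\subsection{Useful tools}
For $S\subseteq B$, let $d(S)$ be the number of $(e,c)\in\cE$ with $S\subseteq e$. A set $S\subseteq B$ of size $i\le\ell$ is \emph{heavy} if $d(S)>\eps_in^{k+1-i}$, and \emph{light} otherwise. By (P1), the empty set and all singletons are light.

Let $S$ be a light $i$-set, and let $j\ge1$ with $i+j\le\ell$. The values $d(S\cup J)$, over all $j$-sets $J\subseteq B\setminus S$, sum to $\binom{k-i}jd(S)$. Hence
\begin{equation}\label{eq:extend}
S\cup J\text{ is heavy for at most }2^k(\eps_i/\eps_{i+1})n^j\text{ such sets }J.
\end{equation}

A \emph{gap} is a triple $(v,T,c)$ with $v\in A$, $T\subseteq B$, $c\in D$ and $v\notin N_c(T)$. It \emph{contains} the elements of $T\cup\{v,c\}$.

\begin{claim}\label{clm:gaps}
A light $i$-set is contained in at most $2k\eps_\ell n^{k+1-i}$ gaps. Each element of $A\cup B\cup D$ is contained in at most $2k\eps_\ell n^k$ gaps.
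\end{claim}

\begin{proof}
For $T\subseteq B$, the co-degree condition and~\eqref{eq:sizes} give
\[
|A\setminus N_c(T)|\le|A^*|-n/a+|N_c(T)\cap B|\le\eps_0n+|N_c(T)\cap B|.
\]
Summing over $T\supseteq S$ and $c\in D$ shows that an $i$-set $S$ lies in at most $\eps_0n^{k+1-i}+k\,d(S)$ gaps. This proves the first statement, which covers the vertices of $B$. For a colour in $D$, sum over $T$ alone and use (P1). For a vertex of $A$, use (P3).
\end{proof}

Call $(e,c)\in\cE$ \emph{safe} if there are two vertices of $e$ that belong to every heavy subset of $e$. If we list one of these vertices first and the other last, then $e$ becomes an $\ell$-path whose ends have no heavy subsets. This way of ordering an edge is taken from~\cite{GHX}. The next claim does the job of the short-path constructions in~\cite{GHX,LY}, in the counting form that we need.

\begin{claim}\label{clm:safe}
At least $2^{-k-2}|\cE|$ members of $\cE$ are safe.
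\end{claim}

\begin{proof}
Let $S$ be an inclusion-minimal heavy set, and let $i=|S|$. Then $i\ge2$. Consider a member $(e,c)$ of $\cE$ with $S\subseteq e$. If every heavy subset of $e$ contains $S$, then $(e,c)$ is safe.

Otherwise $e$ has a heavy subset $S'\cup J$ with $S'\subsetneq S$ and $J\subseteq e\setminus S$. The set $S'$ is light by minimality, so $J\ne\emptyset$. By~\eqref{eq:extend}, the number of such $(e,c)$ is at most
\[
k4^k\max_{i'<i}\frac{\eps_{i'}}{\eps_{i'+1}}\;n^{k+1-i}\le\frac{\eps_i}2n^{k+1-i}\le\frac{d(S)}2 .
\]
Thus at least half of the members of $\cE$ that contain $S$ are safe.

Every unsafe member of $\cE$ contains a minimal heavy set, and every member contains at most $2^k$ of them. So the unsafe members are at most $2^{k+1}$ times as many as the safe ones.
\end{proof}

\subsection{Constructing the embedding}

\subsubsection{Building the short $\ell$-paths}
A \emph{gadget} is a short $\ell$-path with distinct colours on its edges, whose two ends lie in $B$ and have no heavy subsets. We record it as a tuple of elements, namely its vertices in order followed by its colours. We use two shapes.
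\begin{itemize}
\item A \emph{bare} gadget is a single coloured edge inside $B$. It has $k+1$ entries.
\item A \emph{hub} gadget is a path $x_1\dots x_{\ell+a}$ with $s$ edges and colours in $D$, in which $x_k\in A^*\setminus A$ and all other vertices lie in $B$. It has $h:=\ell+a+s$ entries. The vertex $x_k$ lies in all $s$ edges and in neither end.
\end{itemize}
We choose the following gadgets, in this order:
\begin{enumerate}
\item[(G1)] $sq$ bare gadgets with colours in $D$;
\item[(G2)] for each $c\notin D$, a bare gadget with colour $c$;
\item[(G3)] for each $v\in A^*\setminus A$, a hub gadget with $x_k=v$.
\end{enumerate}
Each gadget is chosen uniformly at random from those of its kind that share no element with an earlier gadget. By~\eqref{eq:sizes}, there are at most $\eps_0n$ gadgets in all.

\begin{claim}\label{clm:choices}
Whatever the earlier choices, a gadget in \textup{(G1)}, \textup{(G2)} or \textup{(G3)} has at least $\kappa qn^k$, $\kappa n^k$ or $\kappa n^{h-1}$ options, respectively.
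\end{claim}

\begin{proof}
For (G1), Claim~\ref{clm:safe} and~\eqref{eq:q} provide at least $c_kqn^k$ safe members of $\cE$, where $c_k>0$ depends only on $k$. By (P1), the earlier gadgets meet at most $(k+1)sq\,\eps_1n^k$ of them.

For (G2), apply~\eqref{eq:extend} with $S=\emptyset$. It shows that only $O(\eps_0/\eps_1)n^k$ of the $k$-subsets of $B$ contain a heavy set. Only $O(\eps_0)n^k$ of them meet an earlier gadget. Now use (P2).

For (G3), delete $x_k$ from the $s$ edges of the path, and add to each edge a new vertex that stands for its colour. The result is a $k$-graph with $h-1$ vertices. It is $k$-partite: deal the vertices $x_i$ with $i\ne k$ cyclically into $k-1$ parts, and let the colours form the last part. By (P3) and Lemma~\ref{lem:erdos}, there are at least $2\kappa n^{h-1}$ coloured paths of the required shape with $x_k=v$. As before, only $O(\eps_0/\eps_1)n^{h-1}$ of them contain a heavy set or meet an earlier gadget.
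\end{proof}

We draw one consequence. Fix one of the two shapes, and prescribe $j\ge1$ of the entries of a tuple of that shape. For each gadget $\Gamma$ of this shape in the list (G1)--(G3), there is a number $\pi_\Gamma$ that bounds the probability that $\Gamma$ has the prescribed entries, whatever the earlier choices, and these numbers satisfy
\begin{equation}\label{eq:pi}
\sum_\Gamma\pi_\Gamma\le\frac{s+1}{\kappa}\,n^{1-j}.
\end{equation}
Indeed, for each of the $sq$ gadgets in (G1) we may take $\pi_\Gamma=n^{k+1-j}/(\kappa qn^k)$. A gadget in (G2) or (G3) has one entry fixed in advance, namely $c$ or $v$. If this entry is among those prescribed, then at most one such gadget can comply, and for it we take $\pi_\Gamma=n^{1-j}/\kappa$. If it is not, we take $\pi_\Gamma=n^{-j}/\kappa$ for each of the at most $n$ such gadgets.

\subsubsection{Placing the short $\ell$-paths}
We divide the edges of $C_n$ into \emph{runs} of consecutive edges, of three kinds.
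\begin{itemize}
\item A \emph{long} run $f_i,\dots,f_{i+s-1}$ has the \emph{hub} $ir+k$.
\item A \emph{short} run $f_i,\dots,f_{i+s-2}$ has the hub $(i+s-1)r$.
\item A \emph{bare} run is a single edge and has no hub.
\end{itemize}
Since $(s-1)r<k<sr$, each hub lies in all edges of its own run and in no other edge of $C_n$.

Let $z=sq+m-|D|$ be the number of bare gadgets, and put $u:=s|A^*|+z-m$. Since $s(|A^*|+q)\ge sn/a=m$, we have $u\ge0$. By~\eqref{eq:sizes}, $u\le\eps_0n$. We take a bare run for each bare gadget and a long run for each hub gadget. We also take $|A|$ \emph{plain} runs, of which $u$ are short and the others are long. Altogether these runs have $s|A^*|-u+z=m$ edges and $|A^*|$ hubs.

We group the runs into \emph{pieces}. Each gadget run, followed by two plain long runs, forms a piece. Every remaining plain run is a piece by itself. The number $N$ of pieces is at least $n/(2a)$. Lay the pieces along $f_0,\dots,f_{m-1}$ in a uniformly random order, independently of the choice of the gadgets. Define $\sigma$ on the vertices and edges of each gadget run by copying its gadget, and call these positions \emph{fixed}.

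Any two gadget runs are separated by at least $2s$ edges. So $\sigma$ is well defined, and no edge of $C_n$ meets two gadget runs.

\begin{claim}\label{clm:fixed}
There is a constant $K_1$ such that, for any distinct positions $x_1,\dots,x_t$ and any elements $y_1,\dots,y_t$, the probability that every $x_i$ is fixed and has $\sigma(x_i)=y_i$ is at most $(K_1/n)^t$.
\end{claim}

\begin{proof}
Any $b$ given pieces start at $b$ given edges with probability at most $(N-b)!/N!\le(e/N)^b$. To see this, condition on the relative order of the other pieces. Building the arrangement from left to right shows that at most one of the $N!/(N-b)!$ completions has the required starting edges.

For each $x_i$, specify the shape of its gadget and the entry that it occupies. There are at most $(2h)^t$ ways to do so. A specification determines the first edge of the run of that gadget, and hence which of the $x_i$ belong to a common gadget. Suppose that they form groups of sizes $j_1,\dots,j_b$. Sum over the choice of a distinct gadget for each group. By~\eqref{eq:pi} and independence, the specification contributes at most
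\[
\Big(\frac eN\Big)^b\prod_{i=1}^b\frac{s+1}\kappa\,n^{1-j_i}\le\Big(\frac{2ea(s+1)}{\kappa n}\Big)^t.\qedhere
\]
\end{proof}

\subsubsection{Completing the Hamilton $\ell$-cycle}
Condition on the gadgets and on their placement. The positions that are not fixed fall into three classes, which we match with classes of elements as follows:
\begin{itemize}
\item the hubs of plain runs, with $A$;
\item the other vertex positions, with the unused vertices of $B$;
\item the edges of plain runs, with the unused colours, all of which lie in $D$.
\end{itemize}
Matched classes have equal sizes, and every class has size at least $n/(2a)$. Extend $\sigma$ by a uniformly random class-preserving bijection.

Let $f$ be an edge of a plain run. It contains exactly one hub, and this hub is not fixed. The fixed vertices of $f$ lie in one end of one gadget, so their images form a light set, of size $i\le\ell$ say. Hence $f$ fails to become a coloured edge only if it becomes a gap containing this light set. Let $\cF$ consist, over all such $f$, of the patterns on the $k+1-i$ free positions of $f$ (including $f$ itself) that turn $f$ into a gap. Each of these has probability at most $(2ea/n)^{k+1-i}$.

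By Claim~\ref{clm:gaps}, the patterns belonging to one edge $f$ have total probability $O(\eps_\ell)$. A position is involved in at most $s$ edges. So the members of $\cF$ touching a given position have total probability $O(\eps_\ell)$.

Now fix an unused element $y$. By Claim~\ref{clm:gaps}, an edge without fixed vertices has $O(\eps_\ell n^k)$ patterns that touch $y$. All such edges together contribute $m\cdot O(\eps_\ell n^k)(2ea/n)^{k+1}=O(\eps_\ell)$. At most $2s\eps_0n$ edges of plain runs have a fixed vertex, and each of them receives $y$ with probability $O(1/n)$. These edges contribute $O(\eps_0)$.

Since $\eps_\ell\ll1/k$, Lemma~\ref{lem:lll} applies. We condition on the event that no member of $\cF$ occurs, and then $\sigma$ is an embedding. Given the gadgets and their placement, any $t$ prescribed values at free positions have probability at most $(4ea/n)^t$.

Finally, take any $t$ prescribed values, and sum over which of their positions are fixed. By Claim~\ref{clm:fixed}, they occur with probability at most $((K_1+4ea)/n)^t$. This proves Theorem~\ref{thm:ext}, and with it Theorems~\ref{thm:main} and~\ref{thm:trans}.\qed

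\section{Proof of Theorem~\ref{thm:robust}}\label{sec:robust}

Part (i) follows from part (ii) with $H_1=\dots=H_m=H$. Indeed, the edges of $H$ then survive in at least one colour independently, each with probability at most $p$. So we prove (ii), and we write $p'=p/m$.

Let $\Sigma$ be the set of $m$ coloured edges used by a $K$-spread random embedding. Let $F$ be a set of $t\ge1$ coloured edges of some transversal Hamilton $\ell$-cycle. Suppose that its underlying $k$-graph has $v$ vertices and $j$ connected components. There are at most $m^j(2s\cdot k!)^t$ ways to assign positions to the vertices and colours of $F$ so that it becomes a subgraph of $C_n$. Each assignment prescribes $v+t\le(k+1)t$ values. Hence $\PP[F\subseteq\Sigma]\le K_2^tn^{j-v-t}$ for a constant $K_2$.

A component with $t'$ edges that does not cover all vertices has at least $\ell+rt'$ vertices. If one component covers all vertices, then $j=1$, $v=n\ge rt$ and $t\ge n/k$, so that $n^\ell\le2^t$. In both cases, with $K_3=2K_2$,
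\begin{equation}\label{eq:F}
\PP[F\subseteq\Sigma]\le\big(K_3/n^{r+1}\big)^t\,n^{-(\ell-1)j}.
\end{equation}

Let $\ell=1$. We use the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}, which gives an absolute constant $C_0$ with the following property. Suppose that a random $m$-set $\Sigma$ satisfies $\PP[F\subseteq\Sigma]\le x^{|F|}$ for all $F$. Then a binomial random set of density at least $C_0x\log m$ contains a possible value of $\Sigma$ with probability tending to $1$ as $m\to\infty$. By~\eqref{eq:F} we may take $x=K_3/n^k$, and (ii) follows.

Let $\ell\ge2$. We use the second moment, as Dudek and Frieze~\cite{DF} did for complete $k$-graphs. Let $X$ be $(p')^{-m}$ times the probability, over the choice of $\Sigma$ alone, that all members of $\Sigma$ are kept. Then $\mathbb EX=1$. If $\Sigma'$ is an independent copy of $\Sigma$, then
\[
\mathbb EX^2=\mathbb E\big[(p')^{-|\Sigma\cap\Sigma'|}\big]\le\max_{\Sigma'}\sum_{F\subseteq\Sigma'}(p')^{-|F|}\,\PP[F\subseteq\Sigma].
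\]
The cycle $C_n$ has at most $ms^t$ connected subgraphs with $t$ edges. Put $y=sK_3/(p'n^{r+1})$, which tends to $0$. Splitting $F$ into components and using~\eqref{eq:F}, we obtain
\[
\mathbb EX^2\le\sum_{j\ge0}\frac1{j!}\Big(mn^{1-\ell}\sum_{t\ge1}y^t\Big)^j\le\exp\big(2yn^{2-\ell}\big)=1+o(1).
\]
So $\PP[X>0]\ge1/\mathbb EX^2=1-o(1)$. If $X>0$, then some transversal Hamilton $\ell$-cycle has been kept.\qed

\section{Remarks}

Problem~\ref{prob} is now settled for large $n$ and all $k,\ell$ with $(k-\ell)\nmid k$. Our proof does not use the exact theorems for a single $k$-graph from~\cite{CM,HZ,GHX,LY}, which correspond to the case $H_1=\dots=H_m$ of Theorem~\ref{thm:trans}.

We do not treat the case $(k-\ell)\mid k$, which includes tight cycles. There Lemma~\ref{lem:kmo} is unavailable and parity obstructions appear. For a single $k$-graph, a determination of the exact threshold for tight Hamilton cycles has been announced by Letzter, Lang, Ranganathan and Sanhueza-Matamala (see~\cite{Zhang}). It would be interesting to know whether transversal tight Hamilton cycles have the same exact threshold, and whether that threshold is robust.

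\end{document}
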